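\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Scaling limits for the Gaussian $\beta$-ensemble with source]
{A short proof of the scaling limits of correlations of characteristic polynomials for the Gaussian $\beta$-ensemble with external source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random matrices, Beta-ensembles, External source, Phase transition, Heat operator}
\subjclass[2020]{15B52, 60B20}

\begin{abstract}
Desrosiers and Liu found the limits of averaged products of characteristic polynomials in the Gaussian $\beta$-ensemble with a source of small rank, in the three regimes of the soft edge and in the bulk. Their proof rests on a steepest descent theory for integrals of Selberg type. We prove the same four theorems without that theory and without deforming any contour. An affine substitution in a heat operator expresses the average as an integral over real variables, already centered at the saddle points. The inequality $\log t\le t-1$ supplies a Gaussian majorant, and the limits follow by dominated convergence. The case of slowly growing rank is covered by the same estimates.
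\end{abstract}

\maketitle

\small
\tableofcontents
\normalsize

\section{Introduction}

\subsection{Gaussian ensembles with source}

Add a fixed hermitian matrix with eigenvalues $f=(f_1,\ldots,f_N)$ to a matrix from the GOE, GUE or GSE. With $\beta=1,2,4$ respectively, the eigenvalues $x=(x_1,\ldots,x_N)$ of the sum have the density
\begin{equation}\label{density}
\frac{1}{G_{\beta,N}}\,e^{-\frac{\beta}{2}(p_2(x)+p_2(f))}\,|\Delta(x)|^{\beta}\,\F^{(2/\beta)}(\beta x;f).
\end{equation}
Here $p_k(x)=\sum_j x_j^k$ and $\Delta(x)=\prod_{j<k}(x_k-x_j)$, while $\F^{(\alpha)}={}_0\F_0^{(\alpha)}$ is the hypergeometric series recalled in Section \ref{hyper}. All constants are collected in Appendix \ref{constants}. For arbitrary $\beta>0$, one takes \eqref{density} as the definition of the Gaussian $\beta$-ensemble with external source \cite{des,for2012}.

The source has rank at most $r$ when
\begin{equation}\label{rank}
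f_k=0\qquad\text{for all } k>r.
\end{equation}
For fixed $r$ and large $N$, an eigenvalue leaves the interval $[-\sqrt{2N},\sqrt{2N}]$ once some $f_k/\sqrt{N/2}$ exceeds $1$. Baik, Ben Arous and P\'ech\'e \cite{bbp} described the accompanying change from Airy to Gaussian fluctuations for complex Wishart matrices. P\'ech\'e \cite{peche} treated the GUE, and Bloemendal and Vir\'ag \cite{bv} the critical rank one case for all $\beta$.

\subsection{Goals}

The transition is also visible in the averages
\begin{equation}\label{average}
K_{\beta,N}(s;f)=\Big\langle\prod_{j=1}^n\prod_{k=1}^N(s_j-x_k)\Big\rangle,
\qquad
\varphi_{\beta,N}(s;f)=e^{-p_2(s)/2}K_{\beta,N}(s;f),
\end{equation}
taken with respect to \eqref{density}. Forrester \cite{for2012} computed the critical limit for $n=1$. Desrosiers and Liu obtained the edge and bulk limits for all $n$ and $\beta$, first without source \cite{dl} and then under \eqref{rank} in \cite{dl2}. Our purpose is to give a simpler proof of the main theorems of \cite{dl2}.

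The proof in \cite{dl2} starts from Desrosiers' duality \cite{des}, which turns \eqref{average} into an $n$-fold integral containing $|\Delta|^{4/\beta}$. This factor is not analytic in general, and the saddle points are complex. The main work is therefore done by an extension of Watson's lemma and of the steepest descent method to such integrals. That extension occupies Section 3 of \cite{dl}, and its hypotheses are checked in Section 4.1 there. The later work of Forrester and Liu on sources of full rank \cite{fl} invokes the same results, and Shen and Forrester \cite{sf} also treat moments of characteristic polynomials by steepest descent in several variables.

We avoid this step by means of two observations.
\begin{enumerate}
\item The average $K_{\beta,N}$ is the image of a product under a heat operator, and this operator commutes with simultaneous translation of all variables. So the dual integral can be written from the outset over any vertical line, with a Vandermonde factor in real variables.
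\item In every regime there is a vertical line on which $\log t\le t-1$ bounds the rescaled integrand by a Gaussian. This is an estimate in one variable, involving neither $n$ nor $\beta$.
\end{enumerate}
What remains is Taylor's formula and dominated convergence. We use no result of \cite{dl} or \cite{dl2}. The only facts quoted are the classical properties of $\F^{(\alpha)}$ stated in Section \ref{hyper}, none of which is asymptotic.

Several ingredients come from earlier work. The operator form of the duality, Proposition \ref{duality}, and the idea of its proof are due to Desrosiers \cite[Section 4.1]{des}; we include the short computation. Vertical contours are familiar from the case $\beta=2$, see for instance \cite{joh}, and shifted lines already define the Airy function in \cite{dl2}. The closest argument we know is the direct rescaling in parts (ii) and (iii) of \cite[Theorem 2.1]{fl}, where a symmetric source places the saddle point on the original contour.

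\subsection{Main results}

Throughout, $\beta>0$ and $n\ge1$ are fixed, \eqref{rank} holds, and $N\to\infty$. All limits are uniform for $\bar s$ (and $\bar s'$) in compact subsets of $\C^n$. The statements are numbered as in \cite{dl2}.

\subsubsection{Multivariate functions}
Let $\alpha>0$, $m\ge0$, $s\in\C^n$ and $f\in\C^m$. Empty products equal $1$.

\begin{definition}\label{defAi}
With any $\delta>0$, the function of Airy type is
\begin{equation}\label{Ai}
\Ai^{(\alpha)}_{n,m}(s;f)=\frac{1}{(2\pi)^n}\int_{(\R+i\delta)^n}e^{ip_3(v)/3}
\prod_{j=1}^n\prod_{k=1}^m(iv_j+f_k)\,|\Delta(v)|^{2/\alpha}\,\F^{(\alpha)}(s;iv)\,d^nv .
\end{equation}
\end{definition}

\begin{definition}\label{defG}
The function of Gaussian type is
\begin{equation}\label{G}
G^{(\alpha)}_{n,m}(s;f)=\frac{1}{\Gamma_{2/\alpha,n}}\int_{\R^n}e^{-p_2(v)/2}
\prod_{j=1}^n\prod_{k=1}^m(iv_j+f_k)\,|\Delta(v)|^{2/\alpha}\,\F^{(\alpha)}(s;iv)\,d^nv .
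\end{equation}
\end{definition}

\subsubsection{Soft edge limits}
Write $f_k=\sqrt{N/2}\,\pi_k$. The integer $0\le m\le r$ and the real numbers $\bar\pi_1,\ldots,\bar\pi_m$ below are fixed. The first two theorems use the scaling
\begin{equation}\label{edgescale}
s_j=\sqrt{2N}+\frac{\bar s_j}{\sqrt{2N^{1/3}}}.
\end{equation}

\begin{theorem}[Subcritical regime]\label{sub}
If $\pi_1,\ldots,\pi_r$ stay in a compact subset of $(-\infty,1)$, then under \eqref{edgescale},
\[
\frac{\varphi_{\beta,N}(s;f)}{\Phi_{N,0}\prod_{k=1}^r(1-\pi_k)^n}\longrightarrow \Ai^{(\beta/2)}_{n,0}(\bar s).
\]
\end{theorem}

\begin{theorem}[Critical regime]\label{crit}
If $\pi_k=1+N^{-1/3}\bar\pi_k$ for $k\le m$, and $\pi_{m+1},\ldots,\pi_r$ stay in a compact subset of $(-\infty,1)$, then under \eqref{edgescale},
\[
\frac{\varphi_{\beta,N}(s;f)}{\Phi_{N,m}\prod_{k=m+1}^r(1-\pi_k)^n}\longrightarrow \Ai^{(\beta/2)}_{n,m}(\bar s;\bar\pi).
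\]
\end{theorem}

\begin{theorem}[Supercritical regime]\label{super}
Fix $\nu>1$ and put
\[
\mu=\nu+\nu^{-1},\qquad \sigma=\frac{\nu}{\sqrt{\nu^2-1}},\qquad
s_j=\sqrt{\frac N2}\,\mu+\frac{\bar s_j}{\sqrt2\,\sigma}.
\]
If $\pi_k=\nu+\sigma N^{-1/2}\bar\pi_k$ for $k\le m$, and $\pi_{m+1},\ldots,\pi_r$ stay in a compact subset of $(-\infty,\nu)$, then
\[
\frac{e^{\frac{2\nu-\mu}{2\sigma}\sqrt N\,p_1(\bar s)}\,\varphi_{\beta,N}(s;f)}
{\Phi^{\mathrm{sup}}_{N,m}\prod_{k=m+1}^r(\nu-\pi_k)^n}
\longrightarrow e^{p_2(\bar s)/(4\sigma^2)}\,G^{(\beta/2)}_{n,m}(\bar s;\bar\pi).
\]
\end{theorem}

\subsubsection{Bulk limits}
Fix $u\in(-1,1)$. For real $\pi_1,\ldots,\pi_r$, put
\begin{equation}\label{bulkscale}
s_j=\sqrt{2N}\,u+\frac{\pi\bar s_j}{\sqrt{2N(1-u^2)}},\qquad
f_k=\sqrt{\frac N2}\,\big(u+\sqrt{1-u^2}\,\pi_k\big)\quad(k\le r),
\end{equation}
and let $s'$ be obtained from $\bar s'$ in the same way. In the bulk, $m$ stands for $\lceil n/2\rceil$, and
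\begin{equation}\label{E}
E(\bar s)=e^{-i\pi p_1(\bar s)}\,{}_1F_1^{(\beta/2)}(2m/\beta;2n/\beta;2i\pi\bar s).
\end{equation}

\begin{theorem}[Bulk limit]\label{bulk}
Under \eqref{bulkscale}, if $n=2m$ then
\begin{equation}\label{even}
\frac{\varphi_{\beta,N}(s;f)}{B_0\prod_{k=1}^r(1+\pi_k^2)^{m}}\longrightarrow E(\bar s),
\end{equation}
and if $n=2m-1$ then
\begin{multline}\label{odd}
\frac{\varphi_{\beta,N}(s;f)\varphi_{\beta,N-1}(s';f)-\varphi_{\beta,N}(s';f)\varphi_{\beta,N-1}(s;f)}
{4\sqrt{1-u^2}\,B_0B_1\prod_{k=1}^r(1+\pi_k^2)^{n}}\\
\longrightarrow\frac{E(\bar s)E(-\bar s')-E(\bar s')E(-\bar s)}{2i}.
\end{multline}
\end{theorem}

The normalizations agree with those of \cite{dl2}, except that we correct an overall sign in \eqref{odd}; see Appendix \ref{constants}.

\begin{remark}[Slowly growing rank case]\label{growing}
As stated in \cite[Remark 1.7]{dl2}, the rank may depend on $N$, provided that $r=o(N^{1/3})$ in Theorems \ref{sub} and \ref{crit}, and $r=o(N^{1/2})$ in Theorems \ref{super} and \ref{bulk}. We write the proofs in this generality. They ask a little less of the source than the statements do. At the edge, $\pi_{m+1},\ldots,\pi_r$ need only stay away from $1$ (respectively $\nu$), on either side. In the bulk the $\pi_k$ need not be bounded.
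\end{remark}

Section \ref{hyper} lists the background facts, and Section \ref{proofs} contains the proofs.

\section{Jack polynomials and hypergeometric functions}\label{hyper}

\subsection{Hypergeometric series}

Let $P_\kappa=P^{(\alpha)}_\kappa$ be the monic Jack polynomials in $n$ variables, indexed by partitions with at most $n$ parts \cite[Section VI.10]{macdonald}. The polynomial $P_\kappa$ is symmetric and homogeneous of degree $|\kappa|$. With $\kappa'$ the conjugate partition, set
\[
h_\kappa=\prod_{(i,j)\in\kappa}\Big(1+\kappa_i-j+\frac{\kappa'_j-i}{\alpha}\Big),\qquad
[a]_\kappa=\prod_{(i,j)\in\kappa}\Big(a+j-1-\frac{i-1}{\alpha}\Big).
\]
Writing $1^n$ for $n$ ones, the two series that we need are
\[
\F^{(\alpha)}(x;y)=\sum_\kappa\frac{P_\kappa(x)P_\kappa(y)}{h_\kappa P_\kappa(1^n)},\qquad
{}_1F_1^{(\alpha)}(a;b;x)=\sum_\kappa\frac{[a]_\kappa}{[b]_\kappa}\frac{P_\kappa(x)}{h_\kappa}.
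\]
Clearly $\F^{(\alpha)}(x;y)=\F^{(\alpha)}(y;x)$, and $\F^{(\alpha)}(cx;y)=\F^{(\alpha)}(x;cy)$ for $c\in\C$. Lassalle's identity $\sum_j\partial_{x_j}\F^{(\alpha)}=p_1(y)\F^{(\alpha)}$, see \cite[Eq.\ (3.3)]{bf}, integrates to
\begin{equation}\label{shift}
\F^{(\alpha)}(x+c1^n;y)=e^{cp_1(y)}\F^{(\alpha)}(x;y).
\end{equation}
The coefficients of $P_\kappa$ are nonnegative \cite{ks}. Hence the series $\F^{(\alpha)}(x;y)$ is majorized termwise by $\F^{(\alpha)}(c1^n;|y_1|,\ldots,|y_n|)$ with $c=\max_j|x_j|$, which gives
\begin{equation}\label{growth}
|\F^{(\alpha)}(x;y)|\le\exp\Big\{\max_j|x_j|\sum_j|y_j|\Big\}.
\end{equation}
Let $\mathbf e_k$ be the vector with $k$ entries $1$ followed by $n-k$ entries $-1$. The evaluation $P_\kappa(1^k,0^{n-k})/P_\kappa(1^n)=[k/\alpha]_\kappa/[n/\alpha]_\kappa$ of \cite[VI (10.20)]{macdonald} and \eqref{shift} give
\begin{equation}\label{twovalues}
\F^{(\alpha)}(x;\mathbf e_k)=e^{-p_1(x)}\F^{(\alpha)}(2x;1^k,0^{n-k})
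=e^{-p_1(x)}\,{}_1F_1^{(\alpha)}(k/\alpha;n/\alpha;2x).
\end{equation}

\subsection{The heat operator}

The operator
\[
D^{(\alpha)}_x=\sum_{j}\partial_{x_j}^2+\frac2\alpha\sum_{j\ne k}\frac{1}{x_j-x_k}\,\partial_{x_j}
\]
acts on symmetric polynomials and lowers their degree, so its exponential acts as a finite sum. Its heat kernel is classical: for $\tau>0$, $a\in\C^n$ and every symmetric polynomial $P$,
\begin{multline}\label{heat}
\big(e^{D^{(\alpha)}/(2\tau)}P\big)(a)=\frac{\tau^{(n+n(n-1)/\alpha)/2}}{\Gamma_{2/\alpha,n}}\\
\times\int_{\R^n}P(w)\,e^{-\frac\tau2(p_2(a)+p_2(w))}\,\F^{(\alpha)}(\tau a;w)\,|\Delta(w)|^{2/\alpha}\,d^nw .
\end{multline}
For $\tau=2$ this is \cite[Corollary 3.2]{bf} combined with Proposition 3.1 and Eq.\ (3.7b) there; it is stated in the present form in \cite[Eq.\ (4.1)]{des}. Other values of $\tau$ follow by scaling.

\subsection{Airy and Gaussian type functions}

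For $w\in\R$ we have $|e^{i(w+i\delta)^3/3}|=e^{\delta^3/3-\delta w^2}$. By \eqref{growth}, both \eqref{Ai} and \eqref{G} therefore converge absolutely.

For positive $s_j$, the Airy function is written in \cite{dl2} as an oscillatory integral over $\R^n$. To compare the two forms, insert $e^{-tp_2(v)}$ with $t>0$ in \eqref{Ai} and integrate over $(\R+\zeta)^n$. Since $\Delta$ is translation invariant, the result is holomorphic in $\zeta$ for $\operatorname{Im}\zeta>-t$. It does not depend on $\operatorname{Re}\zeta$, so it is constant. Taking $\zeta=0$ and $\zeta=i\delta$ and letting $t\to0$, we see that for every $\delta>0$, \eqref{Ai} is the Abel limit of the integral over $\R^n$.

\section{Proofs for the scaling limits}\label{proofs}

From now on,
\[
\beta'=4/\beta,\qquad \F=\F^{(\beta/2)},\qquad \Gamma_k=\Gamma_{\beta',k},\qquad d_k=k+\beta'k(k-1)/2 .
\]

\subsection{General procedure}

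\begin{proposition}[Duality, after \cite{des}]\label{duality}
Let $\Pi(s;x)=\prod_{j=1}^n\prod_{k=1}^N(s_j-x_k)$. Then
\[
K_{\beta,N}(s;f)=e^{-D_s^{(\beta/2)}/4}\,\Pi(s;f).
\]
\end{proposition}

\begin{proof}
Put $t_{jk}=(s_j-x_k)^{-1}$ and
\[
U=\sum_k\sum_{j\ne j'}t_{jk}t_{j'k},\qquad V=\sum_j\sum_{k\ne k'}t_{jk}t_{jk'} .
\]
We have $\sum_k\partial_{x_k}^2\Pi=U\Pi$ and $\partial_{x_k}\Pi=-\Pi\sum_jt_{jk}$. Pairing the terms $(k,k')$ and $(k',k)$ by means of $t_{jk}-t_{jk'}=(x_k-x_{k'})t_{jk}t_{jk'}$ gives the first of the identities
\[
D_x^{(2/\beta)}\Pi=\Big(U-\frac\beta2V\Big)\Pi,\qquad
D_s^{(\beta/2)}\Pi=\Big(V-\frac2\beta U\Big)\Pi .
\]
The second follows on exchanging $s$ and $x$. Thus $D_x^{(2/\beta)}/(2\beta)$ and $-D_s^{(\beta/2)}/4$ agree on $\Pi$. They commute, so their exponentials agree on $\Pi$ too. Finally, by \eqref{heat} in $N$ variables with $\alpha=2/\beta$ and $\tau=\beta$, the value of $e^{D_x^{(2/\beta)}/(2\beta)}\Pi$ at $x=f$ is the average of $\Pi$ against \eqref{density}.
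\end{proof}

The next formula is exact and serves for all four theorems. Its useful feature is the free parameter $c$.

\begin{proposition}\label{line}
Let $M,N\ge1$, $\mu,c\in\R$, $\ep>0$ and $\xi\in\C^n$. Put
\[
s_j=\sqrt{\frac N2}\Big(\mu+\frac{\xi_j}{N\ep}\Big),\qquad f_k=\sqrt{\frac N2}\,b_k,\qquad
Q(z)=e^{N(z-\mu)^2/2}\prod_{k=1}^M(z-b_k).
\]
Then
\begin{multline}\label{master}
\varphi_{\beta,M}(s;f)=\Big(\frac N2\Big)^{nM/2}\frac{(N\ep^2)^{d_n/2}}{\Gamma_n}
\exp\Big\{-\frac{nN\mu^2}{4}+\frac{\mu-2c}{2\ep}\,p_1(\xi)+\frac{p_2(\xi)}{4N\ep^2}\Big\}\\
\times\int_{\R^n}\prod_{j=1}^nQ(c-i\ep w_j)\,\F(\xi;iw)\,|\Delta(w)|^{\beta'}\,d^nw .
\end{multline}
\end{proposition}

\begin{proof}
Substitute $s_j=\sqrt{N/2}\,(c-i\ep a_j)$ in the polynomial identity of Proposition \ref{duality}. The operator $-D^{(\beta/2)}_s/4$ becomes $D^{(\beta/2)}_a/(2\tau)$ with $\tau=N\ep^2$, and $\Pi(s;f)$ becomes
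\[
P(a)=\Big(\frac N2\Big)^{nM/2}\prod_{j=1}^n\prod_{k=1}^M(c-i\ep a_j-b_k).
\]
So $K_{\beta,M}(s;f)$ is the right side of \eqref{heat}, with $\alpha=\beta/2$ and $\tau a_j=iN\ep(\mu-c)+i\xi_j$. By \eqref{shift} and direct expansion,
\begin{gather*}
\F(\tau a;w)=e^{iN\ep(\mu-c)p_1(w)}\F(\xi;iw),\\
-\frac{\tau p_2(a)+p_2(s)}{2}=\frac{nN(\mu-c)^2}{2}-\frac{nN\mu^2}{4}
+\frac{\mu-2c}{2\ep}\,p_1(\xi)+\frac{p_2(\xi)}{4N\ep^2}.
\end{gather*}
It remains to note that $(\mu-c)^2+2i\ep(\mu-c)w_j-\ep^2w_j^2=(c-i\ep w_j-\mu)^2$.
\end{proof}

Under \eqref{rank}, the main factor of $Q$ is $H^N$, where
\[
H(z)=z\,e^{(z-\mu)^2/2}.
\]
Any local branch $\psi$ of $\log H$ satisfies
\begin{equation}\label{psi}
\psi'(z)=z+z^{-1}-\mu,\qquad \psi''(z)=1-z^{-2},\qquad \psi'''(z)=2z^{-3}.
\end{equation}
In each regime we find a pointwise limit and a Gaussian majorant for the rescaled $Q$. The other factors in \eqref{master} grow at most exponentially by \eqref{growth}, uniformly for $\xi$ in a compact set. Dominated convergence, applied to the supremum of the error over such a set, then gives the locally uniform limits.

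\subsection{Bulk limit}

\begin{proof}[Proof of Theorem \ref{bulk}]
Write $u=\cos\theta$ with $0<\theta<\pi$. The scaling \eqref{bulkscale} is that of Proposition \ref{line} with
\[
\mu=2u,\qquad \ep=\sin\theta,\qquad \xi=\pi\bar s,\qquad b_k=u+\ep\pi_k\quad(k\le r).
\]
Take $c=u$ and $M=N-l$, where $l\in\{0,1\}$. With $z=u-i\ep w$, the function of one variable in \eqref{master} is
\[
g(w)=Q(z)=(-\ep)^r\,z^{N-l-r}\,e^{N(z-2u)^2/2}\prod_{k=1}^r(\pi_k+iw),
\]
and $g(-w)=\overline{g(w)}$. At $w=1$ we have $z=e^{-i\theta}$. Hence $g(1)$ depends on $l$ only through a factor $e^{il\theta}$, and
\begin{equation}\label{g1}
|g(1)|=\ep^r\,e^{N(u^2-1/2)}\prod_{k=1}^r(1+\pi_k^2)^{1/2}.
\end{equation}

\emph{Pointwise limit.} Let $w=1+y/\sqrt N$ with $y$ fixed. Each of the $l+2r=o(\sqrt N)$ factors of $z^{-l-r}\prod_k(\pi_k+iw)$ is its value at $w=1$ times $1+O(N^{-1/2})$, uniformly in $k$, because $|\pi_k+i|\ge1$. Since $\psi'(e^{-i\theta})=0$, Taylor's formula gives
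\begin{equation}\label{bulklimit}
\frac{g(1+y/\sqrt N)}{g(1)}\longrightarrow e^{-Ay^2/2},\qquad A=\ep^2(1-e^{2i\theta}).
\end{equation}
Here $\operatorname{Re}A>0$ and $|A|=2\ep^3$.

\emph{Majorant.} Let $w\ge0$. We have $|z|^2-1=\ep^2(w^2-1)$ and $|z|+1\le2(w+1)$, and also $|z-e^{-i\theta}|\le|w-1|$. Therefore
\[
\tfrac12\ep^2|w-1|\le\big||z|-1\big|\le|w-1| .
\]
Applying $\log t\le t-1$ to $|z|$ and to each $|\pi_k+iw|/|\pi_k+i|$, we get
\begin{align*}
\log\Big|\frac{g(w)}{g(1)}\Big|
&\le(N-l-r)(|z|-1)-\frac N2(|z|^2-1)+r|w-1|\\
&\le-\frac N2(|z|-1)^2+(l+2r)|w-1| .
\end{align*}
So, for large $N$,
\begin{equation}\label{bulkbound}
\Big|\frac{g(1+y/\sqrt N)}{g(1)}\Big|\le e^{-\ep^4y^2/8+|y|}\qquad\text{for all } y\ge-\sqrt N .
\end{equation}

\emph{Summation over orthants.} By symmetry, the integral in \eqref{master} equals $\sum_{k=0}^n\binom nkI_k$, where $I_k$ is the integral over the orthant containing $\mathbf e_k$. There we put $w_j=\pm(1+y_j/\sqrt N)$, with the signs of $\mathbf e_k$. The distance $|w_j-w_{j'}|$ is $|y_j-y_{j'}|/\sqrt N$ for equal signs and $2+(y_j+y_{j'})/\sqrt N$ for opposite signs. By \eqref{bulklimit}, \eqref{bulkbound}, dominated convergence and \eqref{gauss},
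\[
I_k=\frac{g(1)^k\,\overline{g(1)}^{\,n-k}}{N^{(d_k+d_{n-k})/2}}
\bigg\{\frac{2^{\beta'k(n-k)}\,\Gamma_k\Gamma_{n-k}}{A^{d_k/2}\,\bar A^{d_{n-k}/2}}\,\F(\xi;i\mathbf e_k)+o(1)\bigg\}.
\]
As $d_k+d_{n-k}=d_n-\beta'k(n-k)$, only $k=m$ and $k=n-m$ contribute to leading order. By \eqref{twovalues}, $\F(\xi;i\mathbf e_m)=E(\bar s)$. Since $\mathbf e_{n-m}$ is a permutation of $-\mathbf e_m$, also $\F(\xi;i\mathbf e_{n-m})=E(-\bar s)$.

Now insert this and \eqref{g1} in \eqref{master}. The moduli of the constants combine into $B_l\prod_k(1+\pi_k^2)^{n/2}$, with $B_l$ as in \eqref{B}. For $n=2m$ there is one leading term, its coefficient is positive, and \eqref{even} follows. For $n=2m-1$ there are two, with conjugate coefficients:
\[
\frac{\varphi_{\beta,N-l}(s;f)}{B_l\prod_k(1+\pi_k^2)^{n/2}}
=e^{i(\omega_N+l\theta)}E(\bar s)+e^{-i(\omega_N+l\theta)}E(-\bar s)+o(1),
\]
where $\omega_N\in\R$ depends on neither $l$ nor $\bar s$. Calling the left side $X_l(\bar s)$, we find
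\[
X_0(\bar s)X_1(\bar s')-X_0(\bar s')X_1(\bar s)
=-2i\sin\theta\,\big\{E(\bar s)E(-\bar s')-E(\bar s')E(-\bar s)\big\}+o(1),
\]
which is \eqref{odd}.
\end{proof}

\subsection{Edge limit: common estimates}

Let $\nu\ge1$ and $\mu=\nu+\nu^{-1}$, so that $\psi'(\nu)=0$. The three edge theorems have the scaling of Proposition \ref{line}, with $M=N$, $\xi=\bar s$, $b_k=\pi_k$, and with $\ep=N^{-1/3}$ if $\nu=1$, $\ep=\sigma N^{-1/2}$ if $\nu>1$. In all three, for some fixed $\eta>0$,
\[
r\ep\to0,\qquad \pi_k=\nu+\ep\bar\pi_k\quad(k\le m),\qquad |\nu-\pi_k|\ge\eta\quad(m<k\le r).
\]

Fix $\delta\ge0$ and take $c=\nu+\delta\ep$. Put $v=w+i\delta$ and $z=c-i\ep w=\nu-i\ep v$. Then
\[
Q(z)=H(\nu)^N\nu^{-r}(-\ep)^m\prod_{k=m+1}^r(\nu-\pi_k)\cdot T_N(v)R_N(v)\prod_{k=1}^m(iv+\bar\pi_k),
\]
where
\[
T_N(v)=\Big(\frac{H(z)}{H(\nu)}\Big)^N,\qquad
R_N(v)=\Big(\frac\nu z\Big)^r\prod_{k=m+1}^r\frac{z-\pi_k}{\nu-\pi_k}.
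\]
By \eqref{shift}, $e^{-\delta p_1(\bar s)}\F(\bar s;iw)=\F(\bar s;iv)$. With $C_N$ as in \eqref{CN}, formula \eqref{master} thus reads
\begin{multline}\label{edge}
\frac{e^{\frac{2\nu-\mu}{2\ep}p_1(\bar s)}\,\varphi_{\beta,N}(s;f)}{C_N\prod_{k=m+1}^r(\nu-\pi_k)^n}
=\frac{e^{p_2(\bar s)/(4N\ep^2)}}{\Gamma_n}\\
\times\int_{(\R+i\delta)^n}\prod_{j=1}^n\Big[T_N(v_j)R_N(v_j)\prod_{k=1}^m(iv_j+\bar\pi_k)\Big]
\F(\bar s;iv)\,|\Delta(v)|^{\beta'}\,d^nv .
\end{multline}

Since $|z|\ge1$, we have $|\nu/z-1|\le\ep|v|$, and each of the other factors of $R_N$ is within $\ep|v|/\eta$ of $1$. Hence
\[
|R_N(v)-1|\le e^{r\ep(1+1/\eta)|v|}-1 .
\]
So $R_N\to1$ pointwise, and $|R_N(v)|\le e^{|v|}$ for large $N$. As for $T_N$, the inequality $\log t\le t-1$ gives
\[
|H(c-iy)|=H(c)\,(1+y^2/c^2)^{1/2}e^{-y^2/2}\le H(c)\,e^{-(1-c^{-2})y^2/2}\qquad(y\in\R).
\]
With $y=\ep w$, this becomes
\begin{equation}\label{edgebound}
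|T_N(w+i\delta)|\le T_N(i\delta)\,e^{-\lambda_Nw^2/2},\qquad \lambda_N=N\ep^2(1-c^{-2}).
\end{equation}
Consequently we may pass to the limit under the integral in \eqref{edge} as soon as $T_N$ converges pointwise and $\lambda_N$ has a positive limit.

\subsection{Edge limit: subcritical and critical regimes}

\begin{proof}[Proof of Theorems \ref{sub} and \ref{crit}]
Here $\nu=1$, $\mu=2$ and $\ep=N^{-1/3}$. Take any $\delta>0$. By \eqref{psi}, $\psi'(1)=\psi''(1)=0$ and $\psi'''(1)=2$, so
\[
T_N(v)\to e^{(-iv)^3/3}=e^{iv^3/3},\qquad
\lambda_N=\frac{1-(1+\delta\ep)^{-2}}{\ep}\to2\delta .
\]
As $N\ep^2\to\infty$, the right side of \eqref{edge} tends to $(2\pi)^n\Gamma_n^{-1}\Ai^{(\beta/2)}_{n,m}(\bar s;\bar\pi)$. Since $\Phi_{N,m}=(2\pi)^n\Gamma_n^{-1}C_N$, this is Theorem \ref{crit}. Theorem \ref{sub} is the case $m=0$.
\end{proof}

\subsection{Edge limit: supercritical regime}

\begin{proof}[Proof of Theorem \ref{super}]
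Here $\nu>1$ and $N\ep^2=\sigma^2$. Take $\delta=0$. By \eqref{psi}, $\psi''(\nu)=\sigma^{-2}$, so
\[
T_N(v)\to e^{-v^2/2},\qquad \lambda_N=1 .
\]
The right side of \eqref{edge} tends to $e^{p_2(\bar s)/(4\sigma^2)}G^{(\beta/2)}_{n,m}(\bar s;\bar\pi)$, and $\Phi^{\mathrm{sup}}_{N,m}=C_N$.
\end{proof}

\section{Conclusion}

The four scaling limits, for fixed or slowly growing rank, come from the single identity \eqref{master}. One takes $c=u$ in the bulk, $c=1+\delta N^{-1/3}$ in the subcritical and critical regimes, and $c=\nu$ in the supercritical regime. These lines are in general not paths of steepest descent. They suffice because they carry a Gaussian majorant, and because all $n$ variables lie on the same line, $|\Delta|^{4/\beta}$ never has to be continued analytically. The argument relies on the translation invariance of the Gaussian model, and we make no claim about the Laguerre and Jacobi ensembles, which the general method of \cite{dl} also covers.

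\appendix

\section{Notation and constants}\label{constants}

For $b>0$ and $\operatorname{Re}A>0$, scaling and analytic continuation in $A$ give
\begin{equation}\label{gauss}
\int_{\R^k}e^{-Ap_2(y)/2}|\Delta(y)|^b\,d^ky=\Gamma_{b,k}\,A^{-k/2-bk(k-1)/4},
\end{equation}
with the principal power. The value at $A=1$ is Mehta's integral \cite{forrester},
\[
\Gamma_{b,k}=(2\pi)^{k/2}\prod_{j=1}^k\frac{\Gamma(1+jb/2)}{\Gamma(1+b/2)},\qquad \Gamma_{b,0}=1 .
\]
The constant in \eqref{density} is $G_{\beta,N}=\beta^{-N/2-\beta N(N-1)/4}\,\Gamma_{\beta,N}$. As in Section \ref{proofs}, we write $\beta'=4/\beta$, $\Gamma_k=\Gamma_{\beta',k}$ and $d_k=k+\beta'k(k-1)/2$.

At the edge, $H(\nu)=\nu e^{1/(2\nu^2)}$, so the constant in \eqref{edge} is
\begin{equation}\label{CN}
C_N=\Big(\frac N2\Big)^{nN/2}(N\ep^2)^{d_n/2}\,e^{nN(2\nu^{-2}-\mu^2)/4}\,\nu^{n(N-r)}(-\ep)^{nm}.
\end{equation}
Its two specializations give
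\begin{align*}
\Phi_{N,m}&=(-1)^{nm}\,\frac{(2\pi)^n}{\Gamma_n}\Big(\frac{N}{2e}\Big)^{nN/2}N^{d_n/6-nm/3},\\
\Phi^{\mathrm{sup}}_{N,m}&=(-1)^{nm}\Big(\frac N2\Big)^{nN/2}e^{nN(2\nu^{-2}-\mu^2)/4}\,
\nu^{n(N-r)}\,\sigma^{d_n+nm}N^{-nm/2}.
\end{align*}
These are the constants $\Phi_{\beta,N,n,m}$ and $\Phi^{\mathrm{sup}}_{\beta,N,n,m}$ of \cite{dl2}. For the second, note that $2\nu^{-2}-\mu^2=\mu^2-2\mu\nu-2$.

In the bulk, with $\ep=\sqrt{1-u^2}$, $m=\lceil n/2\rceil$ and $l\in\{0,1\}$,
\begin{equation}\label{B}
B_l=\binom nm\frac{\Gamma_m\Gamma_{n-m}}{\Gamma_n}\Big(\frac N2\Big)^{n(N-l)/2}e^{-nN/2}\,\ep^{nr}\,
\frac{(8N\ep^3)^{\beta'm(n-m)/2}}{(2\ep)^{d_n/2}}.
\end{equation}
In the notation of \cite{dl2}, $\Psi_{N,2m}\,\gamma_m(\beta')=B_0$ for even $n$, and $\Psi^{(l)}_{N,2m-1}=2i\sqrt\ep\,B_l$ for odd $n$. The product $\Psi^{(0)}_{N,2m-1}\Psi^{(1)}_{N,2m-1}$ used there is thus $-4\ep B_0B_1$, whereas \eqref{odd} has $+4\ep B_0B_1$. The factor $2i$ in $\Psi^{(l)}_{N,2m-1}$ should be $2$.

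The case $n=1$, $r=0$ confirms this sign. There $K_{\beta,N}$ is the monic Hermite polynomial, so by the Christoffel--Darboux formula the numerator on the left of \eqref{odd} has positive $s$-derivative at real $s=s'$. The right side is $\sin\pi(\bar s-\bar s')$, so the normalization must be positive.

\end{document}
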